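\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage{hyperref}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\opt}{\mathrm{opt}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A Sublogarithmic Approximation for Directed Steiner Tree\\ in Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a polynomial-time $O(\log k/\log\log k)$-approximation algorithm for \textsc{Directed Steiner Tree} in arbitrary planar digraphs with $k$ terminals. To our knowledge, this is the first polynomial-time improvement on the $O(\log k)$ guarantee of Friggstad and Mousavi. More generally, for every $q\ge 2$ we obtain an $O(1+\log k/\log q)$-approximation in time $2^q$ times a fixed polynomial.

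The algorithm uses shortest-path separators, but it does not buy them as it finds them. It explores many levels of the separator recursion for free, keeps a cheap subset of the cuts, and then reaches all of these cuts at once by imitating an optimal solution with few guesses.
\end{abstract}

\section{Introduction}

An instance of \textsc{Directed Steiner Tree} (DST) consists of a digraph $G$ with nonnegative arc costs $c$, a root $r$, and a set $X$ of terminals. We look for a cheapest set of arcs that contains a directed path (dipath) from $r$ to every terminal. We write $n$ for the number of vertices, $k=|X|$, and $\OPT$ for the optimal cost.

In general digraphs, the best ratio known in polynomial time is $O(k^\epsilon)$ for any fixed $\epsilon>0$~\cite{CCC99}. Quasi-polynomial time allows $O(\log^2k/\log\log k)$~\cite{GLL19}, and a ratio of $O(\log^{2-\epsilon}k)$ is impossible under standard assumptions~\cite{HK03}. Even quasi-bipartite instances, in which no arc joins two Steiner vertices, contain \textsc{Set Cover}. So they have no $o(\log k)$-approximation unless $\mathrm P=\mathrm{NP}$~\cite{DS14}.

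Planarity helps a great deal in undirected graphs. There, \textsc{Steiner Tree} has a polynomial-time approximation scheme~\cite{BKM09}, and so does \textsc{Group Steiner Tree} when the groups are faces~\cite{BDHM16}. Progress in planar digraphs has been slower. Demaine, Hajiaghayi, and Klein~\cite{DHK14} showed that non-crossing fractional flows can be rounded with constant loss, but it is not known how to compute cheap flows of this kind. Friggstad and Mousavi~\cite{FM21} gave a constant-factor primal-dual algorithm for quasi-bipartite instances that exclude a fixed minor. They later gave an $O(\log k)$-approximation for all planar instances~\cite{FM23}, and this has remained the best published ratio.

\subsection{Separator-Based Approximations for Steiner Tree Problems}

The algorithm of~\cite{FM23} rests on a theorem of Lipton and Tarjan~\cite{LT79}, in the form used by Thorup~\cite{Tho04}: three root paths of any spanning tree suffice to split a planar graph evenly. The algorithm buys three shortest dipaths and recurses. It pays $O(\OPT)$ on each of $\log k$ levels.

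This recursion underlies most of the later work on planar directed network design. Chekuri et al.~\cite{CJK24} used it for group, covering and polymatroid Steiner trees, and to bound the integrality gap of the cut relaxation by $O(\log^2k)$. It has also been applied to \textsc{Directed Steiner Forest}~\cite{CJ25} and to length-constrained problems~\cite{CJ26,HHJK26}. All of these results pay for every level of the recursion, so none has a guarantee below $\log k$.

\subsection{Our contributions}

We show that the logarithmic barrier can be passed on all planar instances, with no restriction on the Steiner vertices.

\begin{theorem}\label{thm:main}
There is a deterministic polynomial-time $O\big(1+\frac{\log k}{\log\log n}\big)$-approximation algorithm for DST in planar digraphs. In particular, the ratio is $O(\log k/\log\log k)$.
\end{theorem}

This is the case $q=\lceil\log n\rceil$ of a trade-off between time and quality.

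\begin{theorem}\label{thm:tradeoff}
For every integer $q\ge2$, DST in planar digraphs has a deterministic $O\big(1+\frac{\log k}{\log q}\big)$-approximation algorithm that runs in time $2^q$ times a polynomial in the input size. Neither the polynomial nor the constant in the ratio depends on $q$.
\end{theorem}

For example, we get a constant ratio in polynomial time when $k\le(\log n)^{O(1)}$, and a ratio of $O(1/\epsilon)$ in time $2^{k^\epsilon}$ times a polynomial. Both theorems also cover vertex costs, since the cost of a vertex can be added to each arc entering it.

\begin{remark}
We do not obtain a constant ratio in polynomial time for general $k$, and we do not treat other minor-closed classes. Our analysis compares against $\OPT$ and gives no bound on the integrality gap. The degree of the polynomial is very large.
\end{remark}

The main step divides the number of terminals by $q^{\Omega(1)}$ while paying $O(\OPT)$ only once. It has three parts.
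\begin{enumerate}
\item We run the separator recursion without buying anything, and then erase most of the cuts. The remaining cuts still split the terminals finely. Their relevant parts have total cost $O(\OPT)$.
\item These parts are no longer attached to the root. Guessing the vertices at which an optimal solution meets them would take time $n^{q^{\Omega(1)}}$. Instead we guess only the order in which it visits them and the approximate cost of each trip, and we always enter a dipath as early as that cost allows.
\item We arrange that every resulting subproblem is bounded by a constant number of shortest paths of the input graph. There are only polynomially many such subproblems, so the guesses made on different levels do not multiply.
\end{enumerate}

Several ingredients have earlier sources. Cutting along shortest dipaths, and ignoring whatever lies beyond a guessed radius, comes from~\cite{FM23}. Alternating between balancing criteria to keep boundaries simple is standard~\cite{Fre87,Tho04,KMS13}. Thorup's reachability oracle~\cite{Tho04} exploits the fact that only the first reachable vertex of a dipath matters. Building an expensive subgraph and keeping a small part of it is in the spirit of~\cite{BKM09}, and dynamic programming over regions of constant complexity is familiar from guillotine subdivisions~\cite{Mit99}.

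\subsection{Organization of the paper}

Section~\ref{sec:prelim} defines regions and subproblems. Section~\ref{sec:bad} shows on an example where the standard recursion overpays. The algorithm is in Section~\ref{sec:alg}. Section~\ref{sec:analysis} bounds its three kinds of cost and proves Theorems~\ref{thm:main} and~\ref{thm:tradeoff}. Section~\ref{sec:division} proves a lemma on dividing planar graphs that the algorithm uses.

\section{Preliminaries}\label{sec:prelim}

Arcs are directed, edges are undirected, and logarithms have base $2$. The distance from a vertex set $U$ to a vertex $v$ is the least cost of a dipath from $U$ to $v$. We assume that every terminal is reachable from $r$.

\begin{lemma}\label{lem:normal}
At the loss of a factor $2$, we may assume the following.
\begin{itemize}
\item[(a)] Costs are nonnegative integers bounded by a polynomial in $n$.
\item[(b)] The underlying graph is a simple triangulation of the sphere, and every edge carries two opposite arcs.
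\item[(c)] The root is a vertex of a face $\tau_0$ that has no terminal, and some optimal solution has no arc entering a vertex of $\tau_0$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\lambda$ be the largest distance from $r$ to a terminal, so $\lambda\le\OPT\le k\lambda$. The case $\lambda=0$ is trivial. Otherwise delete loops, all but a cheapest copy of parallel arcs, and arcs of cost more than $k\lambda$. Replace each cost $c(a)$ by $\lceil n\,c(a)/\lambda\rceil$. An optimal arborescence has fewer than $n$ arcs, so this loses at most a factor $2$.

Next, draw a new triangle $\tau_0$ inside a face at $r$. Make one of its vertices the new root, and join it to $r$ by an arc of cost $0$. Complete the graph to a triangulation and add all missing arcs. Each arc added in this step, other than the one into the old root, gets a cost exceeding the total cost of the old arcs. A solution that uses such an arc can be replaced by the set of all old arcs and the arc into the old root.
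\end{proof}

We call the faces of the triangulation \emph{triangles}. To break ties among shortest dipaths, and for no other purpose, we add $2^{-i}$ to the cost of the $i$-th arc. The unique shortest dipath between two vertices is then called \emph{canonical}. Subpaths of canonical paths are canonical.

\begin{definition}[Region]
A \emph{region} $R$ is a face of a nonempty subgraph of the triangulation that has no isolated vertices. We view $R$ as an open subset of the sphere. Vertices and edges contained in $R$ are \emph{interior}. The components of the complement of $R$ are its \emph{holes}, and $R$ is a \emph{disk} if it has one hole.
\end{definition}

The boundary $\partial R$ is traversed by closed walks, one for each hole. Every edge has two \emph{banks}, one in each incident triangle. The boundary walks of $R$ consist of banks that lie in triangles of $R$, so an edge can appear on them twice.

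\begin{definition}[Labeled region]
A region is \emph{labeled} if its boundary walks are cut into consecutive subwalks, called \emph{sides}, each marked \emph{free}, \emph{live} or \emph{dead}. A free or live side traces a canonical path, forwards or backwards, and we identify it with that dipath. A dead side traces a canonical path or a single edge. The ends of the sides are the \emph{corners}. The other vertices of a side are its \emph{inner} vertices.
\end{definition}

Informally, a free side has already been reached, a live side may have to be bought, and the optimal solution stays off a dead side.

\begin{definition}[Subproblem]
A \emph{subproblem} $P=(R,A)$ consists of a labeled disk $R$ with at most $500$ sides, none of them live, and a set $A$ made up of all vertices of the free sides and some of the corners. Its terminals are the terminals interior to $R$, and $k_P$ is their number. A \emph{solution} is a set of arcs of $G$ in which each of these terminals is reachable from $A$. A solution is \emph{internal} if each of its arcs has its head interior to $R$ and is not incident with an inner vertex of a dead side. We write $\opt(P)$ for the least cost of an internal solution, or $\infty$ if there is none.
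\end{definition}

A subproblem is determined by one of its triangles, the ends and types of its sides, and a subset of its corners. Hence \emph{there are only $n^{O(1)}$ subproblems}. The original instance is the subproblem $P_0$ whose disk is the outside of $\tau_0$, with three dead sides and $A=\{r\}$. By Lemma~\ref{lem:normal}, $\opt(P_0)=\OPT$.

Finally, we need a division of a planar graph into small parts with few holes. It is a close relative of the $r$-divisions of Klein, Mozes, and Sommer~\cite{KMS13}. We prove the form we need in Section~\ref{sec:division}.

\begin{lemma}\label{lem:division}
Let $\Gamma$ be a connected simple planar graph with $N$ vertices, let $b_0,b_1$ be vertices of $\Gamma$ (possibly equal), and let $s\ge2$ be an integer. In polynomial time one can find a set $B$ of $O(N/s+s^2)$ vertices, including $b_0$ and $b_1$, such that for every component $K$ of $\Gamma-B$:
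\begin{itemize}
\item[(a)] $K$ and its neighborhood have at most $3s^3$ vertices together;
\item[(b)] $\Gamma-K$ has at most two components.
\end{itemize}
\end{lemma}

\section{Standard separator algorithm and a bad example}\label{sec:bad}

The algorithm of~\cite{FM23} estimates the optimal cost and discards the vertices that are farther than this from the root. It then buys up to three shortest dipaths from the root whose removal leaves at most half of the terminals in each component. It contracts these dipaths into the root and recurses on the components.

Let $k=2^h-1$, and take a dipath $r=v_0,v_1,\dots,v_k$ with arcs of cost $1$ in which $v_1,\dots,v_k$ are terminals. For each $1\le j<h$ and each multiple $a<k$ of $2^{j+1}$, add an arc from $v_a$ to $v_{a+2^j}$ of cost $2^j$. The graph is outerplanar and $\OPT=k$. Suppose $v_a$ has been reached and the current terminals are $v_{a+1},\dots,v_{a+2^{j+1}-1}$. The arc from $v_a$ to $v_{a+2^j}$ is a shortest dipath, and it is a balanced separator. A run that always takes this arc pays $2^{h-1}$ on each of $h$ levels, which is $\Omega(\log k)\cdot\OPT$ in total.

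\medskip\noindent\textbf{Where the money goes.}
The separating in this example is done by the vertices $v_{a+2^j}$. The long arcs serve only to reach them, and they are of no use on later levels. The optimal solution reaches all of these vertices together at cost $k$. This suggests that we first choose the cuts for many levels and only then connect them to the root.

Two difficulties arise in general. The optimal solution may cross a separator all along its length, so the cuts can be expensive in themselves. Also, reaching a dipath at the wrong vertex gives no access to its earlier part. We address the first difficulty by erasing cuts and the second by entering dipaths as early as possible.

\section{Our algorithm}\label{sec:alg}

The algorithm has an integer parameter $t>t_0$, where $t_0\geq 9$ is a sufficiently large constant. When we say that it \emph{guesses} a value, we mean that it tries all possibilities.

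To say which guesses are correct, fix a subproblem $P$ with $\opt(P)<\infty$ and an inclusion-wise minimal internal solution $T$ of cost $\opt(P)$. Then $T$ is a forest of arborescences. Its roots lie in $A$ and its other vertices are interior. All regions below lie inside the disk of $P$.

\begin{definition}[Volume and safety]
The \emph{volume} $w(R)$ of a region is the total cost of the arcs of $T$ whose heads are interior to $R$. Let $\rho(R)$ be $w(R)$ rounded up to a power of two, with $\rho(R)=0$ if $w(R)=0$. A labeled region is \emph{safe} if no inner vertex of a dead side lies on $T$.
\end{definition}

We have $w(R)\le\rho(R)\le2w(R)$, and $\rho$ takes only $O(\log n)$ values. Both functions are monotone under inclusion, and the volumes of disjoint regions inside $R$ sum to at most $w(R)$. The disk of $P$ is safe. The algorithm guesses $\rho(R)$ for every region $R$ that it creates.

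\medskip\noindent\textbf{Insertions.}
Let $R$ be a labeled region. The tie-broken shortest dipaths from the vertex set of $\partial R$ to the interior vertices form a forest. Each of them is canonical and lies in $R$ after its first vertex.

To \emph{insert} an interior edge or a triangle $\varphi$ of $R$, we add to the boundary the forest paths that end at interior vertices of $\varphi$, together with the interior edges of $\varphi$. An added forest arc is live if its head is within distance $\rho(R)$ of $\partial R$. All other added edges are dead.

We cut the added edges into paths, called \emph{strands}, at the old boundary, at the vertices of $\varphi$, at the vertices where the added forest paths branch, and where the label changes. Each bank of a strand becomes a side with the label of the strand. Old sides are cut where new edges attach to them, and their pieces keep their labels. If a resulting region is a single triangle, we instead give it three dead sides of one edge each.

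\begin{lemma}\label{lem:insert}
Let $R$ be a labeled region.
\begin{itemize}
\item[(a)] After an insertion, every resulting region has at most $40$ sides that are not sides of $R$. The live sides on the added strands have total cost at most $6\rho(R)$. If $R$ is safe and $\rho(R)$ is guessed correctly, the resulting regions are safe.
\item[(b)] If $R$ has two holes, inserting a suitable edge turns it into a disk.
\item[(c)] If $R$ is a disk whose triangles have nonnegative weights, inserting a suitable triangle $\tau$ divides $R$ into $\tau$ and at most three other disks, each with at most half of the weight.
\end{itemize}
The edge in (b) and the triangle in (c) can be found in polynomial time.
\end{lemma}
\begin{proof}
(a) A forest strand ends at a vertex of $\varphi$, at one of at most two branching vertices, or at one of at most three label changes. So there are at most $8$ forest strands and at most $3$ other strands, giving at most $22$ sides. New edges attach to the old boundary at most $9$ times, which produces at most $18$ pieces of old sides. Each of the at most three forest paths has a live part of cost at most $\rho(R)$, and this part has two banks.

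Let $v$ be an interior vertex on $T$. The path of $T$ to $v$, from its last vertex that is not interior, starts on $\partial R$ and costs at most $w(R)$. Every inner vertex of a new dead side is the head of a dead forest arc, so it is at distance more than $\rho(R)\ge w(R)$ from $\partial R$. Hence it is not on $T$.

(b) Color each vertex of $R\cup\partial R$ by the hole at which its tree of the forest is rooted. The triangles of $R$ are connected through interior edges and both colors occur, so some triangle has an edge with differently colored ends. This edge is interior. Together with the two forest paths it forms a path from one hole to the other.

(c) Contract the hole to a point. The forest becomes a spanning tree of a plane graph whose faces are the triangles of $R$. So the duals of the remaining interior edges form a tree on these triangles, of maximum degree $3$. Let $\tau$ be a weighted centroid of this dual tree.

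If $e$ is an edge of $\tau$ whose dual is in the tree, then the fundamental cycle of $e$ is added by the insertion, and the dual tree crosses this cycle only at $e$. No other edge of the dual tree is cut. Thus the new regions are $\tau$ and the components of the dual tree minus $\tau$. They are disks because the added edges are connected to the old boundary.
\end{proof}

\noindent\textbf{Exploring.}
Algorithm~\ref{alg:partition} partitions a region and buys nothing. We assign each terminal of $P$, once and for all, to an incident triangle. For a region $D$ we use three quantities:
\begin{itemize}
\item $\mu(D)$ is the number of terminals assigned to triangles of $D$;
\item $\sigma(D)$ is the number of sides of $D$;
\item $\ell(D)$ is the total cost of the live sides of $D$ that lie on strands added in the \emph{current call} of Algorithm~\ref{alg:partition}.
\end{itemize}

A \emph{round} on a disk applies Lemma~\ref{lem:insert}(c) on three successive levels, leaving single triangles alone, and so produces at most $64$ disks. On the first level, the weight of a triangle is the number of terminals assigned to it. On the second, it is the number of sides whose first bank lies in it. On the third, it is the contribution of its banks to $\ell$.

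\medskip\noindent\textbf{Erasing.}
The disks at which the exploration stops are the \emph{leaves}. Let $\Gamma$ be the simple graph whose vertices are the leaves and the one or two holes of the input region $R$. Two leaves are adjacent if they contain the two banks of an edge added in the current call. A leaf is adjacent to a hole if it contains a bank of that hole's boundary walk. This graph is planar and connected.

We apply Lemma~\ref{lem:division} to $\Gamma$, with the holes as $b_0,b_1$, and obtain a set $B$. We erase every edge added in the current call that has no bank in a leaf of $B$, together with the vertices that become isolated. The leaves in $B$ are unchanged. For each component $K$ of $\Gamma-B$, the leaves of $K$ merge into one region $R_K$.

We label $R_K$ as follows. Sides of leaves of $K$ that lie on $\partial R$ are kept as they are. Every other side of a leaf of $K$ lies on a strand, and we cut it at all corners of the leaves in $K$ and of the leaves adjacent to $K$. Every side on a strand is a contiguous part of one bank of that strand. Hence each piece lies opposite a single side of a single leaf. If that leaf is not in $B$, the piece has been erased. Otherwise the piece becomes a side of $R_K$ and \emph{takes the label of the opposite side}.

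\begin{algorithm}[ht]
\caption{$\textsc{Partition}(R,t)$}\label{alg:partition}
\textbf{Input:} a labeled region $R$ with at most two holes and at most $2^t$ sides.
\begin{algorithmic}[1]
\STATE $\delta\gets\rho(R)/64^t$.
\STATE If $R$ has two holes, make it a disk by Lemma~\ref{lem:insert}(b). Give the disk depth $0$.
\WHILE{some disk $D$ is not a single triangle, and has depth less than $t$ or $\ell(D)>48\rho(D)+\delta$}
\STATE Replace $D$ by the disks produced by a round on $D$, with depth one greater.
\ENDWHILE
\IF{$t\le t_0$}
\RETURN all leaves.
\ENDIF
\STATE Compute $B$ with $s=t^4$, erase, and label the regions $R_K$.
\RETURN the leaves in $B$, and the output of $\textsc{Partition}(R_K,\lceil t/2\rceil)$ for every $K$.
\end{algorithmic}
\end{algorithm}

\medskip\noindent\textbf{Buying.}
Let $R_1,\dots,R_m$ be the disks returned for the disk of $P$. The \emph{gates} of $R_i$ are its live sides and its corners, where a corner is regarded as a dipath with one vertex. We maintain a set $F$ of bought arcs and a set $U$ of vertices reachable from $A$ in $F$. Initially $F=\emptyset$ and $U=A$. There is one operation, for a gate $g$ and a budget $\beta$ that is $0$ or a power of two.

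\begin{quote}
$\textsc{Extend}(g,\beta)$: If no vertex of $g$ is within distance $\beta$ of $U$, do nothing. Otherwise let $v$ be the \emph{first} such vertex along $g$. Add to $F$ a shortest dipath in $G$ from $U$ to $v$ and the part of $g$ from $v$ onwards, and add their vertices to $U$.
\end{quote}

After a guessed sequence of these operations, we turn each $R_i$ into a subproblem $P_i=(R_i,A_i)$. We cut each live side at the first vertex from which the rest of the side lies in $U$. The part before this vertex becomes dead and the part after it becomes free. If there is no such vertex, the whole side becomes dead. The set $A_i$ consists of the vertices of the free sides and the corners that lie in $U$. Note that $A_i\subseteq U$.

Algorithm~\ref{alg:solve} puts these steps together. The bound $Q=2^{O(t)}$ on the number of guesses is fixed in Section~\ref{sec:together}. The algorithm stores its answers, so it solves each subproblem at most once.

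\begin{algorithm}[ht]
\caption{$\textsc{Solve}(P)$}\label{alg:solve}
\textbf{Input:} a subproblem $P=(R,A)$.
\begin{algorithmic}[1]
\IF{$k_P<2^{t+2}$}
\RETURN a cheapest solution, found by the Dreyfus--Wagner algorithm~\cite{DW71} from the source set $A$.
\ENDIF
\FOR{every way of making at most $Q$ guesses}
\STATE $R_1,\dots,R_m\gets\textsc{Partition}(R,t)$.
\STATE Perform the guessed \textsc{Extend} operations, and form $F$, $U$ and $P_1,\dots,P_m$.
\IF{the guesses sufficed, each $P_i$ is a subproblem with $k_{P_i}\le k_P/2^{t/2}$, and every terminal of $P$ is in $U$ or is a terminal of some $P_i$}
\STATE Record $F\cup\bigcup_i\textsc{Solve}(P_i)$, unless one of these calls fails.
\ENDIF
\ENDFOR
\RETURN the cheapest recorded set, or failure if there is none.
\end{algorithmic}
\end{algorithm}

\section{The analysis}\label{sec:analysis}

Whatever the guesses, every recorded set is a solution of $P$. Indeed, $U$ is reachable from $A$ in $F$, and each terminal outside $U$ is reachable from some $A_i\subseteq U$. It remains to show that one sequence of guesses is good. In Sections~\ref{sec:explore}--\ref{sec:reach} we fix $P$ and $T$ as above, with $k_P\ge2^{t+2}$, and assume that all values of $\rho$ are guessed correctly.

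\subsection{Bounding the size and cost of an exploration}\label{sec:explore}

\begin{lemma}\label{lem:explore}
Consider the while loop in a call $\textsc{Partition}(R,t)$ with $R$ safe. It produces $O(t^2 64^t)$ leaves, and their values of $\ell$ sum to $O(t\cdot w(R))$. Every leaf $D$ is a safe disk with
\[
\sigma(D)\le250,\qquad \mu(D)\le\max\{3,\ \mu(R)/2^t\},\qquad \ell(D)\le48\rho(D)+\delta .
\]
\end{lemma}
\begin{proof}
Safety follows from Lemma~\ref{lem:insert}(a). A single triangle has $\sigma=3$, $\mu\le3$ and $\ell=0$, so it satisfies the three bounds.

Let $D'$ be any other disk produced by a round on $D$. Each level of the round adds at most $40$ to $\sigma$ and at most $6\rho(D)$ to $\ell$. On the level where a quantity is used as the weight, its previous value is halved. Therefore
\begin{equation}\label{eq:round}
\mu(D')\le\frac{\mu(D)}2,\qquad \sigma(D')\le\frac{\sigma(D)}2+100,\qquad \ell(D')\le\frac{\ell(D)}2+12\rho(D).
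\end{equation}
The disk of depth $0$ has $\sigma\le2^t+40$ and $\ell\le6\rho(R)$. So the bounds on $\mu$ and $\sigma$ hold from depth $t$ onwards. The bound on $\ell$ is the stopping rule.

By \eqref{eq:round}, we always have $\ell\le24\rho(R)$. If a round is applied to $D$ at depth at least $t$, then $\ell(D)>\delta$ and $12\rho(D)<\ell(D)/4$, so $\ell(D')\le\frac34\ell(D)$. If $\rho(R)=0$ there is no such round. Otherwise $\rho(R)/\delta=64^t$. In both cases the maximum depth is $O(t)$.

The disks split on one level of a round on $D$ are disjoint, so the round creates live sides of total cost at most $3\cdot6\cdot2w(D)$. Disks of equal depth are also disjoint. Hence all live sides created in the call have total cost $O(t\cdot w(R))$.

Finally, a disk of depth at least $t$ that receives a round has $\ell>\delta\ge w(R)/64^t$. There are thus $O(t\,64^t)$ such disks at each depth. Fewer than $64^t$ disks have depth less than $t$. So there are $O(t^264^t)$ rounds, each producing at most $64$ disks.
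\end{proof}

\subsection{Bounding the cost of the cuts that are kept}\label{sec:kept}

The exploration alone still costs a factor $t$. Erasing removes this factor. We pay only for the leaves in $B$, and such a leaf either pays for its boundary out of its own volume or has a very cheap boundary. Since it is never divided again, its volume is charged once.

By the \emph{live cost} of a family of labeled regions we mean the total cost of their live sides.

\begin{lemma}\label{lem:erase}
Consider a call $\textsc{Partition}(R,t)$ with $R$ safe and $t>t_0$. Every region $R_K$ is safe, has at most two holes and at most $2^{t/2}$ sides, and satisfies $\mu(R_K)\le2^{t/2}\max\{3,\mu(R)/2^t\}$. The live cost of the leaves in $B$ and the regions $R_K$ together exceeds that of $R$ by at most
\[
192\sum_{D}w(D)+O\big(w(R)/t^2\big),
\]
where the sum is over the leaves $D$ in $B$.
\end{lemma}
\begin{proof}
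The complement of $R_K$ is the union of the holes of $R$ and the closures of the leaves outside $K$. These sets are connected, and two of them intersect if they are adjacent in $\Gamma$. Since $\Gamma-K$ has at most two components, $R_K$ has at most two holes.

By Lemma~\ref{lem:division}(a), $K$ and its neighborhood contain $O(t^{12})$ leaves. So $O(t^{12})$ sides are cut at $O(t^{12})$ corners, and $R_K$ has $O(t^{24})$ sides. For $t_0$ large enough, both the number of sides and $|K|$ are at most $2^{t/2}$. The bound on $\mu(R_K)$ now follows from Lemma~\ref{lem:explore}. Every dead side of $R_K$ is a subpath of a dead side of a leaf, so $R_K$ is safe.

Live sides of $R$ are only cut or relabeled as dead, so their total cost does not grow. Every new live bank that survives either belongs to a leaf in $B$ or lies opposite a live bank of such a leaf. The increase is therefore at most
\[
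2\sum_D\ell(D)\le2\sum_D\big(48\rho(D)+\delta\big)\le192\sum_Dw(D)+2|B|\delta .
\]
With $s=t^4$, Lemmas~\ref{lem:division} and~\ref{lem:explore} give $|B|=O(64^t/t^2+t^8)=O(64^t/t^2)$. Since $\delta\le2w(R)/64^t$, we get $|B|\delta=O(w(R)/t^2)$.
\end{proof}

\begin{lemma}\label{lem:partition}
On the disk of $P$, Algorithm~\ref{alg:partition} creates $2^{O(t)}$ regions in all. It returns safe disks $R_1,\dots,R_m$ that partition the triangles of the input. Each has at most $250$ sides and at most $k_P/2^{t/2}$ interior terminals. Their live cost is $O(\opt(P))$.
\end{lemma}
\begin{proof}
The disk of $P$ has at most $500\le2^t$ sides, and by Lemma~\ref{lem:erase} every recursive call receives a valid, safe input. A call with parameter $t'$ creates $2^{O(t')}$ regions of its own. The parameters decrease geometrically along the recursion, so the total is $2^{O(t)}$. Every returned disk is a leaf of some call.

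A region has at most $\mu$ interior terminals, and $k_P/2^t\geq 3$. So the bound on terminals holds after the top call, and later calls only subdivide.

Initially the live cost is $0$. The returned disks are disjoint, so the terms $192\sum_Dw(D)$ of Lemma~\ref{lem:erase} add up to at most $192\,\opt(P)$ over all calls. Calls with the same parameter $t'$ have disjoint inputs, so the error terms add up to $O(\opt(P))\sum_{t'}1/t'^2=O(\opt(P))$. The calls with parameter at most $t_0$ also have disjoint inputs, and by Lemma~\ref{lem:explore} they add $O(t_0\cdot\opt(P))$.
\end{proof}

\subsection{Bounding the cost of reaching the cuts}\label{sec:reach}

We now show that a few \textsc{Extend} operations reach every gate at least as early as $T$ does. The forest $T$ may cross the boundaries of the disks many more than $m$ times, so we cannot imitate it one crossing at a time. We take each unbranched stretch in one step. Where $T$ branches inside a disk, we use the fact that the disk has only a constant number of gates.

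\begin{lemma}\label{lem:follow}
There is a sequence of $O(m)$ \textsc{Extend} operations, with budgets summing to $O(\opt(P))$, after which the following holds. For every gate $g$ that meets $T$, the set $U$ contains the part of $g$ from its first vertex on $T$ onwards.
\end{lemma}
\begin{proof}
Let $Z$ be the set of vertices on the boundaries of $R_1,\dots,R_m$. It contains the roots of $T$. Let $Y\subseteq Z$ consist of the first vertex on $T$ of each gate that meets $T$. Each disk has at most $500$ gates, so $|Y|\le500m$. Let $T'$ be the union of the paths of $T$ from its roots to $Y$. To avoid confusion with the leaves of an exploration, we call the vertices of out-degree $0$ in an arborescence its \emph{tips}. All tips of $T'$ lie in $Y$, and hence
\begin{equation}\label{eq:branch}
\sum_v\max\{0,\ \deg^{+}_{T'}(v)-1\}\le|Y|.
\end{equation}

Partition the arcs of $T'$ into \emph{bushes}, putting two arcs in the same bush if they are connected through vertices outside $Z$. A bush is an arborescence whose root and tips lie in $Z$. Its other vertices, if any, are interior to a single disk. Thus all tips of a bush lie on the boundary of a single disk $R_i$.

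A tip of a bush is the head of an arc of $T$, so it is interior to the disk of $P$ and is not on a free side. By safety, it is not an inner vertex of a dead side of $R_i$. So the tips of a bush are covered by the gates of $R_i$.

Next we glue bushes that are paths. Suppose $z\in Z\setminus Y$ has exactly one outgoing arc in $T'$, and the bushes containing its incoming and outgoing arcs are both paths. Then we join these two bushes at $z$. Doing this wherever possible partitions the arcs of $T'$ into \emph{pieces}. Each piece is a dipath or a bush with at least two tips.

The pieces have at most $5|Y|$ tips in total. Indeed, a tip of a piece lies in $Y$, or has out-degree at least $2$ in $T'$, or is a tip of a bush with at least two tips, or is the root of such a bush. By \eqref{eq:branch}, these four types number at most $|Y|$, $|Y|$, $2|Y|$ and $|Y|$.

Process the pieces from the roots of $T'$ downwards. We claim that after a piece $J$ is processed, its tips are in $U$. By induction, the root of $J$ is in $U$ when we begin. Choose a minimal set of gates of one disk that covers the tips of $J$. Let $\beta$ be $c(J)$ rounded up to a power of two, or $0$ if $c(J)=0$. Call $\textsc{Extend}(g,\beta)$ for each chosen gate $g$. Every tip of $J$ on $g$ is within distance $\beta$ of $U$. So the operation enters $g$ no later than the first of these tips, and it puts all of them into $U$. This proves the claim.

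Each vertex of $Y$ is a root of $T$ or a tip of a piece, so now $Y\subseteq U$. We finish by calling $\textsc{Extend}(g,0)$ for each gate $g$ that meets $T$, which gives the required property.

A piece needs at most as many operations as it has tips, so there are at most $5|Y|+500m=O(m)$ operations. A piece also needs at most $500$ operations, and the pieces are arc-disjoint. So the budgets sum to at most $1000\,\opt(P)$.
\end{proof}

\begin{lemma}\label{lem:step}
With the operations of Lemma~\ref{lem:follow}, the test in Algorithm~\ref{alg:solve} on $P_1,\dots,P_m$ and $U$ is passed. Moreover, for an absolute constant $a$,
\[
c(F)\le a\cdot\opt(P)\qquad\text{and}\qquad\sum_i\opt(P_i)\le\opt(P).
\]
\end{lemma}
\begin{proof}
The cost of $F$ is at most the sum of the budgets plus the live cost of $R_1,\dots,R_m$. Both are $O(\opt(P))$ by Lemmas~\ref{lem:partition} and~\ref{lem:follow}. Cutting the live sides at most doubles the number of sides. So each $P_i$ is a subproblem, and it has at most $k_P/2^{t/2}$ terminals.

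Consider a vertex of $T$ on the boundary of some $R_i$. By safety, it lies on a free side or on a gate, so it is in $U$. In particular, $U$ contains every terminal of $P$ that is not interior to any $R_i$.

Each $R_i$ is still safe after its live sides are relabeled. This is because the part of a live side that becomes dead ends no later than the first vertex of $T$ on that side. Consequently, every vertex of $T$ on $\partial R_i$ lies on a free side of $P_i$ or is a corner in $U$, and so belongs to $A_i$.

Now take a terminal interior to $R_i$. Its path in $T$, from the last vertex that is not interior to $R_i$, starts in $A_i$ and has all its heads interior to $R_i$. Hence the arcs of $T$ with heads interior to $R_i$ form an internal solution of $P_i$. Thus $\opt(P_i)\le w(R_i)$, and these volumes sum to at most $\opt(P)$.
\end{proof}

\subsection{Putting everything together}\label{sec:together}

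By Lemmas~\ref{lem:partition} and~\ref{lem:follow}, the correct run makes $2^{O(t)}$ guesses. These are one value of $\rho$ for each region, the number of operations, and a gate and a budget for each operation. Let $Q=2^{O(t)}$ be an upper bound on their number. Each guess has $O(Q\log n)$ possible values.

\begin{proof}[Proof of Theorem~\ref{thm:tradeoff}]
We show by induction on $k_P$ that if $k_P\ge1$ and $\opt(P)<\infty$, then $\textsc{Solve}(P)$ returns a solution of cost at most
\[
\Big(1+\frac{2a}{t}\log k_P\Big)\opt(P).
\]
If $k_P<2^{t+2}$, the returned solution costs at most $\opt(P)$. Otherwise consider the correct guesses. A subproblem $P_i$ without terminals costs nothing, and every other one has $\log k_{P_i}\le\log k_P-t/2$. By Lemma~\ref{lem:step} and induction, the recorded solution costs at most
\[
a\cdot\opt(P)+\Big(1+\frac{2a}t\log k_P-a\Big)\sum_i\opt(P_i)\le\Big(1+\frac{2a}t\log k_P\Big)\opt(P).
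\]
Applied to $P_0$, this gives the ratio $O(1+\log k/t)$.

There are $n^{O(1)}$ subproblems, and each is solved at most once. The Dreyfus--Wagner algorithm takes time $3^{k_P}n^{O(1)}$. Otherwise we try $(Q\log n)^{O(Q)}$ sequences of guesses, each in time polynomial in $Q$ and $n$.

If $\log n\le Q^2$, then $(\log n)^{O(Q)}\le Q^{O(Q)}$. If not, then $Q<\sqrt{\log n}$ and $(\log n)^{O(Q)}\le2^{O(\sqrt{\log n}\,\log\log n)}\le n^{O(1)}$. So the total time after normalization is at most $2^{2^{bt}}n^{O(1)}$ for an absolute constant $b$. Choose $t=\max\{t_0+1,\lfloor(\log q)/b\rfloor\}$. Then the time is $O(2^q)\,n^{O(1)}$, and $t=\Omega(\log q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:tradeoff} with $q=\max\{2,\lceil\log n\rceil\}$, so that $2^q=O(n)$. The second bound follows from $k\le n$.
\end{proof}

\section{A division with few holes}\label{sec:division}

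It remains to prove Lemma~\ref{lem:division}. We use the following result of Lipton and Tarjan~\cite{LT80}. Given an $N$-vertex planar graph and an integer $s\geq 1$, one can find in polynomial time $O(N/s)$ vertices whose removal leaves components with at most $s^2$ vertices each.

\begin{proof}[Proof of Lemma~\ref{lem:division}]
Let $B_0$ consist of such a set, the vertices $b_0$ and $b_1$, and the at most $6N/s$ vertices of degree more than $s$. Every component $K$ of $\Gamma-B_0$ has at most $s^2$ vertices and at most $s^3$ neighbors. Put $S=s^3$. Give $b_1$ weight $S$ and every other vertex weight $1$.

The \emph{branches} of $K$ are the components of $\Gamma-K$ that do not contain $b_0$. Let $K^+$ be the union of $K$ and all its branches except one of largest weight. Call $K$ \emph{good} if $K^+\setminus K$ has weight less than $S$, and \emph{bad} otherwise.

Suppose $K$ is good. Then $K^+$ is connected, avoids $b_0$ and $b_1$, and has at most $s^2+s^3$ vertices. Every neighbor of $K^+$ is a neighbor of $K$, and $\Gamma-K^+$ has at most two components. So $K^+$ satisfies (a) and (b). We let $B$ be the set of vertices that lie in no set $K^+$ with $K$ good.

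\emph{The components of $\Gamma-B$.} Write $K'\prec K$ if $K'$ lies in a branch $W$ of $K$. In that case $\Gamma-W$ is connected, contains $b_0$ and $K$, and avoids $K'$. So all branches of $K'$ lie in $W$ as well. If $K$ and $K'$ are incomparable, then $K$ together with its branches is a connected set that avoids $K'$. It lies in the component of $b_0$ in $\Gamma-K'$, so it avoids the branches of $K'$ too. Thus $\prec$ defines a forest.

Let $K$ and $K'$ be good, and suppose that neither of $K^+$ and $K'^+$ contains the other. By the previous paragraph, after possibly exchanging their names, $K'^+$ lies in a component $W$ of $\Gamma-K$ that is disjoint from $K^+$. Every neighbor of $K'^+$ is a neighbor of $K'$, and $K'$ has no neighbor in $K$. So these neighbors all lie in $W$, and $K^+$ and $K'^+$ are disjoint and nonadjacent. Hence the components of $\Gamma-B$ are exactly the maximal sets $K^+$ with $K$ good.

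\emph{The size of $B$.} The set $B$ is contained in the union of $B_0$ and the bad components. Consider the forest that $\prec$ induces on the bad components. We claim that if $K$ has at most one child in this forest, then the branches of $K$ that contain no bad component have total weight at least $S$.

This is clear if $K$ has no child. Suppose it has exactly one child $K'$, lying in the branch $W$. Then no other branch of $K$ contains a bad component. If $W$ is the branch left out of $K^+$, the claim holds because $K$ is bad. Otherwise the branch that is left out weighs at least as much as $W$. And $W$ weighs at least $S$, since it contains the branches of the bad component $K'$.

The sets of weight at least $S$ given by the claim are pairwise disjoint. So at most $(N+S)/S$ nodes of the forest have at most one child. A forest has no more nodes with two or more children than nodes with none. There are therefore at most $2(N+S)/S$ bad components, and
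\[
|B|\le|B_0|+2s^2(N+S)/S=O(N/s+s^2).\qedhere
\]
\end{proof}

\end{document}
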